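\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\cC{\mathcal{C}}
\def\ee{\mathbf{e}}
\title{A Klein-type formula for the special points of real Painlev\'e VI transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, from the parameters and the monodromy, the number and the order
of the zeros, poles, $1$-points and fixed points on $(1,+\infty)$ of every real
solution of every Painlev\'e VI equation with real coefficients. These points
correspond to the solutions of finitely many explicit systems of linear
equations and congruences. Their sequence consists of at most five periodic
blocks. For real exponents $\kappa_j$ we prove the conjecture of Eremenko and
Gabrielov on when this sequence is infinite, and we show that a finite sequence
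has at most $4\max|\kappa_j|+O(1)$ terms. The factor $4$ is best possible.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The number of zeros of a real hypergeometric function on $(0,1)$ can be written
in closed form. Klein \cite{Klein} and Van Vleck \cite{VV} found the formula by
mapping a half-plane onto a circular triangle, whose angles dictate how many
times each side winds around its circle. In this paper we obtain a formula of
the same kind for the Painlev\'e VI equation
\begin{equation}\label{PVI}
\begin{split}
q_{xx}={}&\frac12\Big(\frac1q+\frac1{q-1}+\frac1{q-x}\Big)q_x^2
-\Big(\frac1x+\frac1{x-1}+\frac1{q-x}\Big)q_x\\
&+\frac{q(q-1)(q-x)}{2x^2(x-1)^2}\Big\{\kappa_4^2-\kappa_1^2\frac{x}{q^2}
+\kappa_2^2\frac{x-1}{(q-1)^2}+(1-\kappa_3^2)\frac{x(x-1)}{(q-x)^2}\Big\}.
\end{split}
\end{equation}
We assume only that the coefficients are real, so each $\kappa_j$ is real or
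purely imaginary. Let $q$ be a solution which is real on $(1,+\infty)$ and is
not identically $0$, $1$ or $x$. Its \emph{special points} are the points
$x>1$ with $q(x)\in\{0,1,x,\infty\}$. The problem is to find the sequence in
which $q$ takes these four values.

The closest earlier work is that of Eremenko and Gabrielov \cite{EG}. They
consider real $\kappa_j$ and assume that the associated linear equation has
non-trivial monodromy at $0,1,x,\infty$. They attach to $q$ a family of circular
pentagons and give an algorithm which produces the special points one after
another. Its input is a combinatorial description of one pentagon of the
family. It gives no formula in terms of the monodromy, and does not tell in
advance whether it will stop. They also study the solutions without special
points, for generic parameters. In their Appendix II they deduce from the work
of Ihlenburg \cite{Ihl} that the sequence is finite when the four circles which
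carry the sides of the pentagon cross pairwise. They conjecture that it is
infinite in one direction if one pair of these circles is disjoint, and in both
directions if two pairs are.

Chen, Kuo and Lin \cite{CKL} proved the absence of real poles for unitary
monodromy and certain half-integer parameters. Gabrielov \cite{Gab} classified
the generic quadrilaterals with sides on great circles. The behavior of
solutions near a fixed singularity, including the accumulation of poles, is
studied in \cite{Jimbo,Guz}. Singularity sequences of real solutions of
Painlev\'e IV are treated in \cite{ST,RS}.

Our main result, Theorem 1, gives the whole sequence directly from the
monodromy data. The special points correspond to the triangulations of an
octagon with weights that satisfy explicit linear equations and congruences.
Two explicit functions of the weights give their order. There is no genericity
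assumption, and imaginary exponents and apparent singularities are allowed.
For real $\kappa_j$ and data in general position, Theorem 2 writes the count
with Klein's integer part function. Theorem 3 shows that the sequence always
consists of at most five periodic blocks. For real $\kappa_j$ it also proves
the conjecture above, and bounds the length of a finite sequence. This bound is
sharp up to an additive constant, which we have not optimized.

Sections 1 and 2 follow \cite{EG}. We repeat the arguments because we need
them in greater generality and have to keep track of the lengths of the sides.
We then replace the nets of \cite{EG} by Thurston's decomposition of a
projective surface by maximal disks \cite{KT,KP}. Versions of this
decomposition for punctured surfaces are developed in \cite{GM,GG}. The version
that we need is proved in the Appendix.

\section{The linear equation and its marked chain}

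Put $(t_1,t_2,t_3,t_4)=(0,1,x,\infty)$ and $I_k=(t_{k-1},t_k)$, with indices
modulo $4$. Thus $I_1=(-\infty,0)$ and $I_3=(1,x)$ are the \emph{odd}
intervals, and $I_2,I_4$ are the \emph{even} ones. We take $\kappa_j\ge0$ or
$\kappa_j/i>0$, and call $t_j$ \emph{real} or \emph{imaginary} accordingly.
We write $\kappa=(\kappa_1,\dots,\kappa_4)$, and $\ee_j$ for the unit vectors.
Angles are measured in units of $\pi$.

A \emph{circular polygon} is a closed disk with marked boundary points, called
corners, and a map $f$ to the Riemann sphere which is locally conformal off the
corners and sends each side into a circle \cite[\S3]{EG}. In suitable
coordinates $f\sim cz^\alpha$ at a corner of angle $\alpha>0$, and
$f\sim c\log z$ at a corner of angle $0$. We also allow $f=z^\alpha$ with
imaginary $\alpha$. Then the two circles at this corner are disjoint, and the
polygon covers the annulus between them infinitely many times. The
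\emph{length} of an arc on a side is its spherical length divided by that of
the whole circle.

R.~Fuchs associated to $q$ a second order linear equation with exponent
differences $\kappa_j$ at $t_j$ and an apparent singularity at $q(x)$. The
ratio $f(z,x)$ of two of its solutions can be chosen so that
\begin{equation}\label{lax}
f_x=\frac{(q-x)\,z(z-1)}{x(x-1)(z-q)}\,f_z ,
\end{equation}
see \cite[Ch.~3]{IKSY}. If $x>1$ is not special, the Schwarzian derivative of
$f$ is real. Hence $f$ makes the upper half-plane a \emph{special pentagon}
$P_x$ \cite[Prop.~1]{EG}. This means that the angle at $t_j$ is $\kappa_j$, the
angle at $q$ is $2$, and the two sides at $q$ go to the same circle. We regard
$q$ as a point of the side $I_k$ containing it, and call it the \emph{tip} of
the slit.

Let $C_k$ be the circle containing $f(I_k)$, and put $v_j=f(t_j)$ for real
$t_j$. The four circles with the marked points $v_j\in C_j\cap C_{j+1}$ form the
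\emph{marked chain} $\cC$. A polygon \emph{realizes} $\cC$ if its sides go to
these circles and its real corners go to these points. The marked chain is the
monodromy datum of $q$. The monodromy $T_j$ at $t_j$ is the product of the
reflections in $C_j$ and $C_{j+1}$, and $v_j$ is its fixed point corresponding
to the Frobenius solution with the larger exponent. For the recovery of the
circles from the $T_j$ see \cite[Appendix I]{EG}.

\begin{lemma}\label{unique}
The marked chain $\cC$ does not depend on $x$. For each $x$ there is at most
one special pentagon with corners $0,1,x,\infty$ and angles $\kappa$ which
realizes $\cC$.
\end{lemma}

\begin{proof}
By \eqref{lax}, $f$ is constant along characteristics. These preserve the real
line and the points $t_j$, so $\cC$ is constant between special points. Let
$q(x_0)=t_j$. The coefficient in \eqref{lax} is holomorphic at $x=x_0$ for
$z\ne t_j$. So $f$ continues through $x_0$, and the circles and the points
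$v_k$, $k\ne j$, do not change. The point $v_j$ is constant for complex
$x\ne x_0$ near $x_0$, because $f$ does not branch at $q$. Going around $x_0$,
we see that it does not change either.

Suppose that $f\ne g$ define two such pentagons. The quadratic differential
$\phi=f'g'(f-g)^{-2}dz^2$ is invariant under simultaneous M\"obius
transformations of $f$ and $g$. So it is real on the sides, and extends by
reflection to the sphere punctured at the $t_j$. There it has at most two
zeros, counting multiplicity, which come from the tips. In a local coordinate
at $t_j$ we have $|\phi|\ge c|z|^{-2}$. Indeed, if $\kappa_j>0$ and $v_j=0$,
then $|f'g'|\asymp|z|^{2\kappa_j-2}$ and $f-g=O(z^{\kappa_j})$. In the other
cases, make the two circles parallel or concentric; then
$|f'g'|\asymp|z|^{-2}$ and $f-g$ is bounded. So $\phi$ is meromorphic and its
divisor has degree at most $2-8$. But this degree must be $-4$.
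\end{proof}

\section{Local families and special points}

Let the tip lie on $I_k$. It divides this side into two \emph{banks}. The slit
is lengthened by cutting along the arc of $f^{-1}(C_k)$ which issues from the
tip, and shortened by gluing the banks together near the tip. These operations
preserve the angles and the marked chain. Continuing them as far as possible,
we obtain a \emph{local family}. Along it $x$ varies continuously and strictly
monotonically: lengthening increases $x$ if $k$ is odd and decreases $x$ if $k$
is even \cite[Lemma 2]{EG}. By Lemma \ref{unique}, a local family which
realizes $\cC$ consists of the pentagons $P_x$ with $x$ in one component of the
set of non-special points.

Fix a real corner $t_j$. A \emph{plus quadrilateral} at $t_j$ has angles
$\kappa+\ee_j$ and realizes $\cC$. A \emph{minus quadrilateral} at $t_j$ has
angle $|\kappa_j-1|$ at $t_j$ and $\kappa_k$ at the other corners, and realizes
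$\cC_j$. Here $\cC_j=\cC$, unless $0<\kappa_j<1$, in which case $v_j$ is
replaced by the second point of $C_j\cap C_{j+1}$.

Each of these quadrilaterals gives two local families; this is a restatement of
Transformations 1--4 of \cite{EG}. Let $I,J$ be the sides at $t_j$, with
circles $C_I,C_J$ and lengths $\ell_I,\ell_J$. First let $\kappa_j>0$. In a
plus quadrilateral, both $I$ and $J$ can be prolonged beyond $t_j$ into the
interior. A cut along either prolongation gives a local family.

For a minus quadrilateral $Q^-$ define a piece $B_I$, lying on the outer side
of $I$ at $t_j$. It is the disk bounded by $C_I$ if $\kappa_j\ge1$, and the
digon with angles $\kappa_j$ bounded by $C_I$ and $C_J$ if $\kappa_j<1$. Let
$\lambda_I$ be the length of its boundary arc on $C_I$. Glue $B_I$ to $Q^-$
along the arc of $I$ which starts at $t_j$ and has length
$y<\min(\ell_I,\lambda_I)$. The result is a special pentagon with angles
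$\kappa$ which realizes $\cC$. Its banks have lengths $\lambda_I-y$ and
$\ell_I-y$, so the slit shortens as $y$ grows. We define $B_J$, $\lambda_J$ and
the second family in the same way.

If $\kappa_j=0$, plus and minus quadrilaterals are the same. The circles
$C_I,C_J$ are tangent, and exactly one of the two sides, say $I$, can be
prolonged into the interior. One local family comes from the cut along this
prolongation. The other comes from gluing $B_I$, which is now the digon with
zero angles between the two circles. We put $\lambda_I=1$, $B_J=\emptyset$ and
$\lambda_J=0$.

\begin{proposition}\label{special}
There are no special points with imaginary $t_j$. For real $t_j$, the points
where $q=t_j$ correspond bijectively to the plus and minus quadrilaterals at
$t_j$. If $\kappa_j>0$ and $x$ increases, $q$ passes from an even interval to
an odd one at a plus point, and from an odd interval to an even one at a minus
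point.
\end{proposition}

\begin{proof}
Substitute a Laurent series into \eqref{PVI} at a point where $q=t_j$ and
$\kappa_j\neq0$. The leading coefficient of $q-t_j$, or of $1/q$ if $j=4$, is a
non-zero real multiple of $\kappa_j$. This proves the first statement.

When the cut shrinks, or $y\to0$, the tip tends to $t_j$ and the modulus of the
pentagon tends to that of the quadrilateral, by kernel convergence
\cite[\S6]{EG}. So every quadrilateral gives a special point. The direction of
crossing follows from the monotonicity of $x$. The quadrilateral is determined
by an adjacent local family, so the correspondence is injective.

Conversely, consider a local family, with the tip on $I$, which ends at a
special point $x_0$. One end of $I$ is real, so one bank is finite. If the slit
shortens as $x\to x_0$, the shorter bank is eventually used up, and a plus
quadrilateral remains. The banks cannot be equal, since then $I$ would shrink
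to a point and $x$ would tend to $1$ or $\infty$.

If the slit lengthens, the tip approaches a boundary point $s$. This point is
not on the closed side opposite to $I$, since again $x$ would tend to $1$ or
$\infty$. It is not inside $I$ or at an imaginary end of $I$, because there
$f^{-1}(C_I)$ consists of the side alone. So the completed slit cuts off a
piece whose only corners are $s$ and a real end $t_j$ of $I$, where $s=t_j$ or
$s\in J$. The Schwarzian derivative of a polygon with at most two corners has
the form $c/z^2$. Hence the piece is a disk if $s=t_j$. Otherwise it is a digon
with equal angles, which are less than $1$ because $s$ is an interior point of
$J$ and $C_I\ne C_J$. Thus the piece is $B_I$, and the rest is a minus
quadrilateral.
\end{proof}

When $\kappa_j=0$, a special point is a double root of $q=t_j$. We count it
twice, as a plus point and a minus point, separated by a stay of zero duration
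on the side $J$. With this convention plus and minus points always alternate.

The interval between consecutive special points is a \emph{visit} to the side
which contains $q$. A visit is a \emph{return} if $q$ takes the same value
$t_j$ at both its ends, and a \emph{passage} otherwise. To \emph{glue a disk}
to a side of length less than $1$ means to attach, along the whole side, the
round disk bounded by its circle.

\begin{lemma}\label{step}
Let $Q^-$ be a minus quadrilateral with sides $I,J$ at $t_j$. If
$\ell_I=\lambda_I$, its local family on $I$ extends to $x=1$ or $x=\infty$.
Otherwise this family ends in a plus quadrilateral $Q_I$. The visit is a return
if $\ell_I>\lambda_I$ and a passage if $\ell_I<\lambda_I$. If both $Q_I$ and
$Q_J$ exist, then:

{\rm(a)} $\ell_I(Q_J)=\ell_I(Q_I)+1$ if the visit to $I$ is a return, and
$\ell_I(Q_J)=1-\ell_I(Q_I)$ if it is a passage. The same holds with $I$ and $J$
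interchanged. The other two sides have the same lengths in $Q_I$ and $Q_J$.

{\rm(b)} If both visits are passages, then $Q_I$ with a disk glued to $J$
equals $Q_J$ with a disk glued to $I$.
\end{lemma}

\begin{proof}
The family ends when $y=\min(\ell_I,\lambda_I)$ and one bank disappears. This
gives the first statements, and $\ell_I(Q_I)=|\ell_I-\lambda_I|$. The piece
$B_J$ adds to the side $I$ an arc of length $1-\lambda_I$. (For $0<\kappa_j<1$
this is because the digons $B_I,B_J$ are vertical.) So
$\ell_I(Q_J)=\ell_I+1-\lambda_I$, and (a) follows.

In (b) we have $\kappa_j>0$, since a visit of zero duration is a return. If
$\kappa_j\ge1$, both surfaces are $Q^-\cup B_I\cup B_J$. If $\kappa_j<1$, both
consist of this union and the digon of angle $1-\kappa_j$ between $B_I$ and
$B_J$.
\end{proof}

\section{Representation of quadrilaterals by diagrams}

Take an octagon with vertices labeled $I_1,t_1,I_2,t_2,I_3,t_3,I_4,t_4$
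counterclockwise. We call its diagonals \emph{edges}. The edge $t_{k-1}t_k$ is
the \emph{ear at} $I_k$, and $I_jI_{j+1}$ is the \emph{ear at} $t_j$. We
consider only the triangulations which contain the ear at $t_j$ exactly when
$t_j$ is imaginary. If all corners are real, there are $30$ of them. The
triangles which are not cut off by ears are called \emph{faces}.

Fix a marked chain with at least one real corner. A \emph{cell} for a face is a
convex polygon, in the hyperbolic metric of a round disk $D$, of the following
form. A vertex $t_j$ of the face is represented by an ideal vertex at $v_j$. A
vertex $I_k$ is represented by a side on $C_k$, and $C_k$ must be orthogonal to
$\partial D$. An edge of the face is represented by a geodesic side,
perpendicular to those sides of the previous kind which it meets. The cyclic
order must be the same as in the octagon.

The three vertices of the face determine $\partial D$, and the orientation
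determines $D$. So a face has at most one cell. When all corners are real,
there are four kinds of faces, and the cell exists exactly under the following
conditions:
\begin{enumerate}
\item[(i)] three corners: the three marked points are distinct;
\item[(ii)] a side, one of its ends, and a corner not on this side: the marked
point of the last corner is off the circle;
\item[(iii)] a side and two corners not on it: the two marked points are
distinct and lie in the same open disk bounded by the circle;
\item[(iv)] two opposite sides and a corner: the two circles are disjoint.
\end{enumerate}

Suppose that all cells of a triangulation exist. The side of a cell which
represents an edge $e$ lies on a geodesic whose ends depend only on $e$. We call
them the \emph{poles} of $e$. They are $v_i,v_j$ for $e=t_it_j$; the point $v_j$
and its reflection in $C_k$ for $e=t_jI_k$; and the two points symmetric with
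respect to both circles for $e=I_kI_l$. Send the poles to $0$ and $\infty$, so
that the side lies on a ray, and turn this ray away from the cell. If $e$
separates two faces, let $\theta_e$, modulo $2$, be the angle after which the
ray reaches the corresponding side of the other cell. If $e$ is the ear at
$I_k$, let $\theta_e$, modulo $1$, be the angle after which it lies on $C_k$.

An \emph{admissible diagram} is a triangulation whose cells all exist, with
weights $w_e\ge0$ such that
\begin{equation}\label{adm}
\begin{array}{ll}
w_e\equiv\theta_e\pmod 2&\text{for the edges between two faces},\\
w_e\equiv\theta_e\pmod 1&\text{for the ears at sides}.
\end{array}
\end{equation}
The ears at imaginary corners have weight $\infty$. Diagrams which differ only
in their edges of weight zero are identified. The diagram has \emph{degree}
$\alpha$ if
\begin{equation}\label{deg}
\sum_{e\ni t_j}w_e=\alpha_j\quad\text{for every real corner }t_j .
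\end{equation}
For each triangulation, \eqref{deg} is a linear system with one more unknown
than equations.

Given an admissible diagram, attach to the cells the sectors of angles $w_e$
swept out by the turning rays. A sector is spread over the sphere if
$w_e\geq2$, and it is cut off along $C_k$ if $I_k$ is an end of $e$. By
\eqref{adm} the pieces fit together. They form a circular quadrilateral which
realizes the marked chain and has angles $\alpha_j$ at the real corners.

\begin{proposition}\label{diagrams}
This construction is a bijection between the admissible diagrams of degree
$\alpha$ and the quadrilaterals with angles $\alpha$ which realize the marked
chain.
\end{proposition}

The proof is in the Appendix.

\section{The number and the order of special points}

For an admissible diagram let $n_k$ be the integer part of the length of the
side $I_k$. It is read from the diagram: each cell contributes to the side an
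arc with known ends, and each sector contributes an arc which runs through the
angle $w_e$ around a pole. Put
$$K=n_1-n_2+n_3-n_4 .$$
If $t_j$ is imaginary, we first cut off the infinite sector at $t_j$ along a
distant lift of a fixed radial segment of the annulus. Taking the next lift
adds $1$ to $n_j$ and to $n_{j+1}$, so $K$ does not depend on the lift.

Let $m_k=m_{k+2}$ be the total weight of the edges which strictly separate the
vertex $I_k$ of the octagon from $I_{k+2}$. Every edge which ends at a corner
contributes to $m_1$ or $m_2$. So for a plus quadrilateral the ratio
$$\mu=m_2/m_1\in[0,\infty]$$
is defined.

\begin{lemma}\label{disk}
Let $Z$ be obtained from a quadrilateral $Q$ by gluing a disk to $I_k$. Then
$m_k(Z)>m_k(Q)$. If $m_k(Q)>0$, then also $m_{k+1}(Z)\le m_{k+1}(Q)$.
\end{lemma}

\begin{proof}
The added disk has the ends of $I_k$ as its only ideal points (see the
Appendix). So the ear at $I_k$ has weight at least $1/2$ in $Z$, and
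$m_k(Z)>0$. We may therefore assume that $m_k(Q)>0$, so that $I_kI_{k+2}$ is
not an edge. We pass from $Q$ to $Z$ by attaching to $I_k$ a digon whose angle
$\tau$ grows from $0$ to $1$. It is enough to show that $m_k$ strictly
increases and $m_{k+1}$ does not increase. At each moment normalize so that
$I_k$ is the positive real axis, which turns clockwise. There are three cases.

\emph{Case 1. No edge ends at $I_k$.} The weight of the ear at $I_k$ grows, and
the other weights do not change.

\emph{Case 2. One edge $tI_k$ ends at $I_k$.} Let $w$ be its weight and $v$ the
marked point of $t$. The sector and the two adjacent cells lie side by side in
the first quadrant, and $\arg v=\pi(1-w)/2$. The outer sides of these cells are
tangent to $I_k$ at $0$ and $\infty$, so they turn with it. Hence the weights of
$t_{k-1}t$ and $tt_k$ grow at unit rate, and $w$ decreases at rate $2$. Exactly
one of these three edges contributes to $m_k$, and it is one of the first two.
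All three contribute to $m_{k+1}$. So $m_k$ grows and $m_{k+1}$ is constant.
When $w$ reaches $0$, we are in Case 1.

\emph{Case 3. The edges $t_{k+2}I_k$ and $t_{k+1}I_k$ are both present.} Let
$y$ be the weight of the ear at $I_{k+2}$. Then $m_k=y$ and
$m_{k+1}=\alpha_{k+1}+\alpha_{k+2}-2y$, so we must show that $y$ grows. The
disk of the middle cell is bounded by the circle $\Gamma$ which passes through
$v'=v_{k+2}$ and $v''=v_{k+1}$ and is orthogonal to the real line. View $I_k$
from $v'$ in the hyperbolic metric of the upper half-plane. If $w$ is the
weight of $t_{k+2}I_k$, the end of $\Gamma$ beyond $v'$ is at the angle $w$ from
$0$, while the middle cell begins at the angle $w+1/2$. So this end lies on the
closed side $I_k$. The same holds at $v''$. Hence all the pieces adjacent to
$I_k$ lie in the first quadrant, and $|v'|<|v''|$.

Put $c=(v'+v'')/2$ and $\delta=v''-v'$. The center of $\Gamma$ is
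$c+ih\delta$, where $h=-\operatorname{Im}c/\operatorname{Re}\delta$. Relative
to the axis, the two points turn counterclockwise, so
$$\frac{dh}{d\tau}=-\pi\,\frac{|v''|^2-|v'|^2}{2(\operatorname{Re}\delta)^2}<0 .$$
Thus $\Gamma$, and with it the side $v'v''$ of the middle cell, turns to the
right of the direction from $v'$ to $v''$. This is into the cell, so $y$ grows.
When one of the two edges at $I_k$ reaches weight $0$, we are in Case 2 or
Case 1.
\end{proof}

\begin{theorem}\label{main}
Let all $\kappa_j^2$ be real, and let $q$ be a real solution of \eqref{PVI} on
$(1,+\infty)$ with marked chain $\cC$.

{\rm(a)} For each real $t_j$, the plus points with $q=t_j$ correspond
bijectively to the admissible diagrams of degree $\kappa+\ee_j$ for $\cC$. The
minus points with $q=t_j$ correspond bijectively to the admissible diagrams for
$\cC_j$ whose degree is $\kappa$ with $\kappa_j$ replaced by $|\kappa_j-1|$.
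There are no other special points.

{\rm(b)} The order of the plus points on $(1,+\infty)$ is the lexicographic
order of the pairs $(K,\mu)$ of their diagrams.

{\rm(c)} Between consecutive plus points, with values $t_i$ and then $t_j$,
lies exactly one minus point. Its value is the common end of the odd interval at
$t_i$ and the even interval at $t_j$. Any other minus point is the first or the
last special point. A minus point is the first, respectively the last, exactly
when $\ell_I=\lambda_I$ for the odd, respectively the even, side $I$ at its
corner.
\end{theorem}

\begin{proof}
Part (a) follows from Propositions \ref{special} and \ref{diagrams}. Part (c)
follows from Proposition \ref{special} and Lemma \ref{step}.

For (b), let $Q$ and $Q'$ belong to consecutive plus points, in this order.
Then $Q=Q_I$ and $Q'=Q_J$ in Lemma \ref{step}, with $I$ odd and $J$ even. By
part (a) of that lemma, a return to $I$ increases $n_I$ by $1$, and a return to
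$J$ decreases $n_J$ by $1$. For a passage, the corresponding number is $0$ in
both quadrilaterals. So $K(Q')-K(Q)$ is the number of returns among the two
visits.

If there are no returns, Lemma \ref{step}(b) gives a quadrilateral $Z$ obtained
from $Q$ by gluing a disk to an even side, and from $Q'$ by gluing a disk to an
odd side. By Lemma \ref{disk}, both $m_1(Z)$ and $m_2(Z)$ are positive, and
$\mu(Q)<\mu(Z)<\mu(Q')$.
\end{proof}

In particular, $q$ has no special points if and only if none of the systems in
(a) has a solution. The equality in (c) can hold only if two consecutive marked
points coincide.

\section{An explicit formula}

In this section all $\kappa_j$ are real. Let $(\alpha,\cC')$ be one of the
eight pairs consisting of a degree and a marked chain in Theorem \ref{main}(a).

\begin{lemma}\label{parity}
If a quadrilateral with angles $\tilde\alpha$ realizes $\cC'$, then the numbers
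$\alpha_k-\tilde\alpha_k$ are integers with even sum.
\end{lemma}

\begin{proof}
Orient the circles, and let $\chi_k$ be the angle, modulo $2$, of a corner at
$v_k$ whose sides follow these orientations. Reversing one side changes the
angles at both its ends by $1$. So for a quadrilateral which realizes $\cC$,
the numbers $\tilde\alpha_k-\chi_k$ are integers with even sum. In a special
pentagon the direction is reversed at the tip, so the integers
$\kappa_k-\chi_k$ have odd sum. This proves the lemma for $\cC'=\cC$. Moving
$v_j$ to the second intersection point changes the sign of $\chi_j$, which
gives the remaining case.
\end{proof}

Suppose that opposite circles meet, and that no marked point of $\cC'$ lies on
a third circle. After a cyclic shift of the indices we have
$$d=(\alpha_1-\alpha_2+\alpha_3-\alpha_4)/2\ge0 .$$
Normalize so that $v_1=0$ and $v_3=\infty$. Let $\arg v_2=\pi\varphi_2$ and
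$\arg v_4=\pi\varphi_4$, and let $C_2$ have direction $\pi\psi$ at $0$. For
real $u$ put
$$u_1=\alpha_1-d-u,\qquad u_2=u,\qquad u_3=\alpha_2-u,\qquad u_4=\alpha_4-u_1 .$$
Let $E(y)=\max(0,\lfloor y\rfloor)$ be Klein's function. Let $N_0$ be the
number of $u\equiv\varphi_2-\psi+\frac12\pmod 1$ for which
\begin{equation}\label{N0}
\sum_{k=1}^4\max(0,-u_k)\le d,\qquad
d+\sum_{k=1}^4E\big(\tfrac12-u_k\big)\equiv\varphi_4-\varphi_2+1\pmod 2 .
\end{equation}

For $1\le k\le4$ put $N_k=0$ if $C_k$ separates $v_{k+1}$ from $v_{k+2}$.
Otherwise, use the hyperbolic metric of the disk bounded by $C_k$ which contains
these two points. Let $\omega_k$ be the counterclockwise angle at $v_{k+2}$ from
the geodesic towards $v_{k-1}$ to the geodesic towards $v_{k+1}$. Put
$\beta=\alpha_{k+2}-\alpha_{k-1}$ and $\gamma=\alpha_{k+1}-\alpha_k$, and let
$N_k$ be the number of $w$ with
\begin{equation}\label{Nk}
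w\equiv\omega_k+1\pmod 2,\qquad \max(0,\beta-\gamma)<w\le\beta .
\end{equation}

\begin{theorem}\label{formula}
Under these assumptions, the number of special points which correspond to
$(\alpha,\cC')$ is $N_0+N_1+N_2+N_3+N_4$. For the diagrams counted by $N_0$,
$$n_k=E\big(\tfrac12-u_k\big),\qquad m_1=u_1+u_3+d,\qquad m_2=u_2+u_4+d .$$
\end{theorem}

\begin{proof}
All cells of kinds (i) and (ii) exist, and none of kind (iv). So an admissible
diagram either contains $t_1t_3$ or $t_2t_4$, or contains both $t_{k+1}I_k$ and
$t_{k+2}I_k$ for some $k$. In the second case we may assume that both these
edges have positive weight. Otherwise a flip of an edge of weight zero leads to
the first case.

The edge $t_1t_3$ divides the octagon into two halves. Each half contains two
ears, or one ear and an edge from $t_1$ or $t_3$ to a side. The solutions of
\eqref{deg} are parametrized by $u$ as follows. If both numbers $u_k$ of a half
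are non-negative, they are the weights of its ears. If $u_k<0$, the edge which
ends at $I_k$ has weight $-2u_k$, and the ear of this half has weight
$\alpha_2$ or $\alpha_4$. The weight of $t_1t_3$ is $d-\sum\max(0,-u_k)$. This
gives the inequality in \eqref{N0} and the formulas for $m_1,m_2$. Similarly,
$t_2t_4$ has weight at most $-d$. So it occurs only when $d=0$, with four ears
and weight zero, and then it can be flipped to $t_1t_3$.

Consider the half which contains $t_2$. If it has two ears, both sides of its
cell at $0$ have direction $\varphi_2+\frac12$. So the congruence for the ear
at $I_2$ is $u\equiv\varphi_2-\psi+\frac12\pmod1$, and the one for the ear at
$I_3$ follows from it by Lemma \ref{parity}. If $u<0$, the side $I_2$ is an arc
with central angle $1-2u$. It makes $E(\frac12-u)$ full turns, and leaves $0$ in
the direction $\varphi_2+\frac12-u-E(\frac12-u)$. This gives the same
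congruence for $u$. The side of the cell which represents $t_1t_3$ is tangent to
$I_2$ at $0$. The case $u_3<0$ reduces to this one by $z\mapsto1/\bar z$. In
all cases the side representing $t_1t_3$ is the ray with direction
$$\varphi_2+\tfrac12+\sum_{k=2,3}\Big(\max(0,-u_k)-E\big(\tfrac12-u_k\big)\Big).$$
For the other half we obtain the mirror expression, with $\varphi_4-\frac12$
and the opposite sign of the sum. Equating the difference of the two directions
to the weight of $t_1t_3$ modulo $2$, we obtain the congruence in \eqref{N0}.
Taken modulo $1$, together with Lemma \ref{parity}, it implies the congruences
for the second half. So $N_0$ counts the diagrams of the first case.

In the second case the middle cell is of kind (iii). If $t_{k+2}I_k$ has weight
$w$, then the ear at $I_{k+2}$ has weight $\beta-w$ and $t_{k+1}I_k$ has weight
$\gamma-\beta+w$. The two other ears have weights $\alpha_{k-1}$ and
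$\alpha_k$. The sides which represent $t_{k+2}I_k$ are perpendicular at
$v_{k+2}$ to the two geodesics in the definition of $\omega_k$. So the
congruence for this edge is the one in \eqref{Nk}. The other four congruences
follow from it by Lemma \ref{parity}, applied to any admissible weights on this
triangulation.
\end{proof}

\section{Structure of the sequence of special points}

\begin{theorem}\label{structure}
Let $q$ be as in Theorem \ref{main}.

{\rm(a)} On an odd side all passages precede all returns, and on an even side
all returns precede all passages. The sequence of special values is a
concatenation of at most five blocks, each of them a segment of a periodic
sequence. The period is $t_1t_2t_3t_4$, or its reverse, or
$t_i\dots t_kt_k\dots t_i$, running over one to four consecutive corners.

{\rm(b)} Let all $\kappa_j$ be real. The special points accumulate at $\infty$
if and only if $C_1\cap C_3=\emptyset$, that is, $T_1T_2$ is hyperbolic. They
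accumulate at $1$ if and only if $C_2\cap C_4=\emptyset$, that is, $T_2T_3$ is
hyperbolic.

{\rm(c)} If all $\kappa_j$ are real and the number of special points is finite,
then it is at most $4\max\kappa_j+O(1)$, with an absolute implied constant. The
factor $4$ cannot be decreased.
\end{theorem}

Part (b) is the conjecture of \cite[Appendix II]{EG}.

\begin{proof}
(a) By Lemma \ref{step}, after a return to an odd side this side has length
greater than $1$ in all later plus quadrilaterals. A passage starts from a plus
quadrilateral in which the side has length less than $1$. For even sides,
reverse the direction of $x$. So each side changes its behavior at most once.
Between these changes, $q$ either goes around the circle or oscillates between
two sides, possibly equal, at which it returns.

(b) For a given degree, only finitely many admissible diagrams have no edge
between opposite sides, or have such an edge of bounded weight. If the weight
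of $I_1I_3$ tends to infinity, then $n_1,n_3\to\infty$ and $n_2=n_4=0$, so
$K\to+\infty$. For $I_2I_4$ we get $K\to-\infty$. By Theorem \ref{main}, the
special points accumulate at $\infty$ if and only if there are infinitely many
admissible diagrams of the degrees $\kappa+\ee_j$ which contain $I_1I_3$. By
(iv), this requires $C_1\cap C_3=\emptyset$.

Conversely, let $C_1\cap C_3=\emptyset$. Choose $i\in\{1,2\}$ and
$i'\in\{3,4\}$ with the larger $\kappa$ in each pair. Take the edge $I_1I_3$
and the ears at $I_2$ and $I_4$. Join each of $t_i,t_{i'}$ to that one of
$I_1,I_3$ which does not end there. All cells of this triangulation exist. Let
$\alpha$ be $\kappa+\ee_i$ or $\kappa+\ee_{i'}$. Then \eqref{deg} gives the
ears the weights $\min(\alpha_1,\alpha_2)$ and $\min(\alpha_3,\alpha_4)$, and
gives the last two edges the weights $|\alpha_1-\alpha_2|$ and
$|\alpha_3-\alpha_4|$. By Lemma \ref{parity}, the ears satisfy \eqref{adm}, and
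the last two weights differ from admissible values by integers of equal parity.
Changing the choice of $\alpha$ changes both parities, so for one choice both
integers are even. The weight of $I_1I_3$ can then be any non-negative number
in its residue class. The argument for $x\to1$ is the same.

(c) By Theorem \ref{main}(c), it is enough to show that there are at most
$2\max\kappa_j+O(1)$ admissible diagrams of the four degrees $\kappa+\ee_j$.
Relabel the corners cyclically so that $\kappa_1$ is the largest. By (b), no
edge joins opposite sides.

For a fixed $\alpha$, the non-negative solutions of \eqref{deg} without such
edges, admissible or not, are parametrized by $a=m_1$. Indeed, an edge which
separates $I_1$ from $I_3$ has one end among $t_1,I_2,t_2$ and the other among
$t_3,I_4,t_4$. The distribution of the first ends, and the weights of the edges
on that side, are determined by $\alpha_1,\alpha_2,a$. The same holds for the
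second ends with $\alpha_3,\alpha_4,a$. The ends can be matched without
crossings in only one way. The edge $I_2I_4$ is absent exactly when
$a\le\max(\alpha_1,\alpha_4)+\max(\alpha_2,\alpha_3)$.

So the range of $a$ has length $\kappa_1+\max(\kappa_2,\kappa_3)+O(1)$. It is
divided into intervals according to the triangulation, where we count the two
triangulations with four ears as one. Up to $O(1)$, these intervals are the same
for the four degrees. We estimate the number of admissible diagrams, of all four
degrees together, per unit of $a$.

If two edges end at $I_k$, the weight $y$ of the opposite ear is prescribed
modulo $2$ for each degree. We have $a=y$ for odd $k$ and
$a=\mathrm{const}-2y$ for even $k$. So the density is at most $2$ for odd $k$
and at most $1$ for even $k$.

Suppose that $t_1t_3$ is an edge; the case of $t_2t_4$ is symmetric. Let $W$ be
the set of $k$ with $u_k<0$. Then $a=\mathrm{const}-2u$, and \eqref{adm}
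prescribes the $u_k$ modulo $1$ and $d+\sum_{k\in W}u_k$ modulo $2$. Replacing
$u$ by $u+1$ adds $(-1,1,-1,1;0)$ to $(u_1,u_2,u_3,u_4;d)$. Replacing $\ee_1$
by $\ee_2$, $\ee_3$, $\ee_4$ adds, respectively,
$$(0,0,1,0;-1),\qquad(-1,0,0,1;0),\qquad(0,0,0,1;-1).$$
If $W$ has one element, every second value of $u$ is admissible for each
degree. If $W$ is empty or consists of two opposite sides, at most two degrees
occur. (For empty $W$, the edges $t_1t_3$ and $t_2t_4$ have opposite angles
$\theta_e$, so they impose the same congruence on $d$.) If $W$ consists of two
adjacent sides, at most three degrees occur. So the density is at most $3/2$ in
the last case and at most $1$ in the others.

Write $y_+=\max(y,0)$. Up to $O(1)$, the density $2$ can occur only on an
interval of length $A=\min(\kappa_1-\kappa_2,\kappa_4-\kappa_3)_+$, and the
density $3/2$ only on an interval of length
$B=(\kappa_1-\kappa_2-\kappa_3-\kappa_4)_+$. Since
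$$\max(\kappa_2,\kappa_3)+A\le\min(\kappa_1,\kappa_2+\kappa_3+\kappa_4)=\kappa_1-B,$$
the number of diagrams is at most
$$\kappa_1+\max(\kappa_2,\kappa_3)+A+B/2+O(1)\le2\kappa_1+O(1).$$
The example in the next section shows that the factor $4$ is sharp.
\end{proof}

\section{An example}

Let all $\kappa_j$ be equal to $r+\frac14$, where $r\ge0$ is an integer. Take a
symmetric plane quadrilateral with straight sides and angles
$(\frac54,\frac14,\frac14,\frac14)$. Glue $r$ disks to each of $I_2$ and $I_4$,
and cut a slit at $t_1$. By \cite[Prop.~1]{EG}, the resulting pentagon gives
initial data for a real solution $q$. Its marked chain consists of the four
lines and the four vertices of the original quadrilateral. In the notation of
Theorem \ref{formula} we can take
$$\varphi_2=-\tfrac34,\qquad\varphi_4=\tfrac34,\qquad\psi=-\tfrac58,
\qquad\text{so that}\quad u\equiv\tfrac38\pmod 1 .$$

For all four degrees $\kappa+\ee_j$ we have $N_1=\dots=N_4=0$. For $\ee_1$ and
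$\ee_3$ we have $d=\frac12$. The inequality in \eqref{N0} becomes
$0\le u\le r+\frac34$ for $\ee_1$, and $-\frac12\le u\le r+\frac14$ for
$\ee_3$. All $n_k$ vanish, and the congruence holds. This gives $r+1$ and $r$
plus points. For $\ee_2$ and $\ee_4$, the cyclic shift changes the sign of
$\varphi_4-\varphi_2$, and the congruence fails.

For all these diagrams $K=0$ and $m_1+m_2=2r+\frac32$. We have $m_2=2u$ for
$\ee_1$ and $m_2=2u+1$ for $\ee_3$. By Theorem \ref{main}, the sequence of
special values is
$$(0,\infty,x,1,\;0,\infty,x,1,\;\dots,\;0),$$
and it has exactly $4r+1=4\kappa_1$ terms.

\section*{Appendix. Maximal disks and the proof of Proposition \ref{diagrams}}

Let $Q$ be a circular quadrilateral, and let $X$ be the universal covering of
the sphere punctured at its corners. The reflections of $Q$ in its sides tile
$X$, and $f$ extends to a local homeomorphism from $X$ to the sphere. A
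\emph{disk in} $X$ is an open set which $f$ maps homeomorphically onto a round
disk $D$. A point of $\partial D$ is \emph{ideal} if the inverse branch leaves
every compact subset of $X$ as this point is approached. A disk with at least
two ideal points is maximal. Its \emph{core} is the hyperbolic convex hull of
its ideal points, regarded as a subset of $X$.

We use the following theorem of Kulkarni and Pinkall \cite[Theorem 4.4]{KP};
see also \cite[\S4.2]{Baba}. \emph{The cores are pairwise disjoint and cover
$X$. The one-dimensional cores and the boundary geodesics of the
two-dimensional cores are the leaves of a lamination of $X$.}

\medskip
\emph{Every quadrilateral comes from a diagram.} The reflections preserve the
lamination. So a leaf which meets a side either coincides with it, or is
symmetric about it and crosses it once, at a right angle. The map $f$ sends a
leaf injectively onto a circular arc with distinct ends. In particular a leaf
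has finite spherical length. Hence a component of its intersection with $Q$ has
each end at a real corner or on a side.

Such a component cannot have both ends on one side. It cannot join a corner to
itself, or to a side through this corner, because the ends of the image arc are
distinct. If it joins two sides, both reflections interchange the ends of the
image arc. The two circles are distinct, since they cross this arc at different
points, and therefore they are disjoint. So every component represents an edge
which is allowed in our triangulations, and its image lies on an arc between
the poles of this edge. Near an imaginary corner, where $f=z^{\kappa_j}$, the
lifts of rays are leaves, and they represent the ear at this corner.

No two-dimensional core lies between two leaves which represent the same edge,
since it would be bounded by two geodesics with the same ends. So these leaves
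fill a sector. For the ear at $I_k$, apply this argument to a leaf and its
mirror image in $I_k$.

Each component of the rest of $Q$ lies in a two-dimensional core. It is a convex
polygon, bounded by leaves and by arcs of sides, and these arcs are geodesic by
symmetry. If it has a real corner as a vertex, subdivide it into cells by edges
of weight zero from this corner. Otherwise it meets exactly three sides and is
already a cell. The angles of the sectors are now the weights of an admissible
diagram which produces $Q$.

\medskip
\emph{The quadrilateral determines the diagram.} Let $Q$ be glued from an
admissible diagram. By reflection, $X$ is cut into pieces, namely cells and
whole sectors from pole to pole. For a point $p$ of a cell, let $D(p)$ be the
disk of this cell. For a point $p$ of a sector, with poles at $0$ and $\infty$,
let $D(p)$ be the half-plane bisected by the ray through $f(p)$. Let $\rho$ be
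the metric on $X$ which at $p$ is the hyperbolic metric of $D(p)$. On a sector
it is $|d\zeta|/|\zeta|$. It is complete, because $Q$ consists of finitely many
pieces, which end at the corners in cusps and flat half-strips.

We claim that the branch of $f^{-1}$ at $p$ continues to $D(p)$. Let
$z\in D(p)$. Either $z$ is reached within the piece of $p$, or the geodesic from
$f(p)$ to $z$ leaves this piece at a point $p'$, and the rest of it lies in
$D(p')$, beyond the boundary arc just crossed. There the metric of $D(p')$ does
not exceed that of $D(p)$. Indeed, the two disks are equal if the piece is a
cell, and in a half-plane the density at the angle $\tau$ from the bisecting ray
is $1/(|\zeta|\cos\pi\tau)$. For the same reason, $\rho$ does not exceed the
metric of $D(p)$ on the part already traversed.

Repeat this with $p'$ in place of $p$. We pass through successive pieces,
without returning, along a path whose $\rho$-length is at most the distance
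from $f(p)$ to $z$ in $D(p)$. By completeness, $z$ is reached after finitely
many steps. This proves the claim.

The poles are at infinite $\rho$-distance, so they are ideal points of these
disks. Hence every cell lies in a two-dimensional core, and every ray inside a
sector is a core. So the sectors of positive angle are those found in the first
part of the proof, and they are determined by $Q$. Finally, cells which are
joined along edges of weight zero lie in one disk, and their union does not
depend on the choice of these edges. So identified diagrams give the same
quadrilateral. \qed

\end{document}
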